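\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dotT}{\dot{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\,;\,}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the continuity of the fundamental operations
on distributions with a specified wave front set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\D'_\Gamma$ be the space of distributions whose wave front set lies
in a closed cone $\Gamma$. Brouder, Dang and H\'elein showed that, for
the normal topology of these spaces, the pull-back and the push-forward
are continuous, uniformly over compact families of maps, while the tensor
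product, the multiplication and the convolution are hypocontinuous. We
give a short, self-contained proof of these statements. Parseval's
formula reduces them to bounds on localized plane waves, and one
non-stationary phase estimate supplies all the bounds.
\end{abstract}

\section{Introduction}

In quantum field theory on curved space times, one multiplies, restricts
and integrates distributions, and then takes limits. Wave front sets
decide when these operations make sense. To exchange them with limits,
one needs their continuity on the spaces $\D'_\Gamma$ of distributions
with wave front set in a closed cone $\Gamma$.

H\"ormander~\cite{H71,H} defined convergent sequences in $\D'_\Gamma$
and proved that the pull-back preserves them. Duistermaat~\cite{Du}
described this convergence by a locally convex topology, built on the
weak topology of $\D'$. An example of Alesker~\cite[Section~2]{BDH} shows
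that the pull-back can be discontinuous for it. With the strong topology
of $\D'$ in place of the weak one, we get the \emph{normal topology},
studied by Dabrowski and Brouder~\cite{DB}. For this topology Brouder,
Dang and H\'elein~\cite{BDH} proved that the tensor product, the
multiplication and the convolution are hypocontinuous, and that the
pull-back and the push-forward are continuous, uniformly in a compact set
of parameters.

Their proof starts with the tensor product, which is handled by a change
of generating seminorms, a covering lemma for cones and a decomposition
into four terms. The pull-back is then obtained from the wave front set
of its Schwartz kernel and from the duality theory of~\cite{DB}. The
push-forward follows by transposition, and families of maps need a
further argument. Dabrowski~\cite{Da1,Da2} built on these results to
treat more general cones. Pilipovi\'c and Prangoski~\cite{PP} proved a
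Sobolev refinement of the pull-back theorem, from which the continuity of
a single pull-back can be recovered by a projective limit; see
also~\cite{PPT}.

Our aim is to derive all the continuity theorems of~\cite{BDH} from two
elementary lemmas. The first says that a family of linear forms is
equicontinuous on $\D'_\Gamma$ as soon as it decays rapidly on localized
plane waves with directions close to $\Gamma$. The second is a
non-stationary phase estimate for two such waves. Applying the first
lemma once in each variable gives the tensor product
(Theorem~\ref{tensor}). Reading the second lemma in its two directions
gives the pull-back and the push-forward, with their parameters
(Theorems~\ref{pull} and~\ref{push}). The multiplication and the
convolution follow by composition (Theorems~\ref{product}
and~\ref{convolution}). We use neither the dual of $\D'_\Gamma$ nor
Schwartz kernels. We do not assume H\"ormander's theorems on these
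operations either, since the existence of the pull-back and the bounds on
wave front sets come out of the same estimates. An appendix proves the
two classical facts that we need: smooth functions are dense, and the
target cones are closed.

The ingredients have clear precedents. Estimating a pairing by a
partition of unity and Parseval's formula is classical, see
\cite[p.~80]{GS} and \cite[Lemma~3]{DB}, and our first lemma is a variant
of the sufficiency part of \cite[Lemma~5.3]{BDH}. Weighted plane waves
serve as test functions in the proof of \cite[Proposition~7]{DB}. The
proof of \cite[Lemma~4.4]{BDH} absorbs a rapidly decreasing factor into a
bounded set of test functions, as we do. The integration by parts is that
of \cite[Theorem~8.2.4]{H}. The simplification comes from putting the
criterion first, and from giving its hypothesis the same form as the
seminorms to be estimated. Only smooth functions then have to be
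examined, and the criterion can be iterated. Statements of~\cite{BDH} are
numbered as in its current arXiv version.

\section{The normal topology and hypocontinuity}

Let $\Omega\subset\R^n$ be open, let $\underline0$ be the zero section of
$T^*\Omega=\Omega\times\R^n$, and let $\Gamma$ be a closed cone in
$\dotT^*\Omega=T^*\Omega\setminus\underline0$. We write
$e_\xi(x)=e^{i\xi\cdot x}$ and $\widehat u(\xi)=\langle
u,e_{-\xi}\rangle$, the pairing being bilinear. Closed cones of $\R^n$
always contain $0$. For a compact set $K$, we denote by $\D(K)$ the
Fr\'echet space of test functions supported in $K$, and by $K_\eps$ the
closed $\eps$-neighborhood of $K$.

The normal topology of $\D'_\Gamma$ is given by the \emph{defining
seminorms}
\[
p_B(u)=\sup_{\phi\in B}|\langle u,\phi\rangle|,\qquad
\|u\|_{N,V,\chi}=\sup_{\xi\in V}(1+|\xi|)^N|\widehat{\chi u}(\xi)|.
\]
Here $B$ is bounded in $\D(\Omega)$, $N\in\mathbb N$,
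$\chi\in\D(\Omega)$, and $V$ is a closed cone such that
$\supp\chi\times V$ is disjoint from $\Gamma$. A distribution belongs to
$\D'_\Gamma$ exactly when all these seminorms are finite
\cite[Lemma~8.2.1]{H}. This may be taken as the definition of
$\D'_\Gamma$, and it is all that we use about wave front sets.

A family of linear maps $T_i:E\to F$ between locally convex spaces is
\emph{equicontinuous} if, for each defining seminorm $p$ of $F$, there is
a continuous seminorm $r$ on $E$ with $\sup_i p(T_iu)\le r(u)$. A
bilinear map is \emph{hypocontinuous} if we get an equicontinuous family
whenever either argument is confined to a bounded set. This property is
preserved by composition with continuous linear maps.

The next definition puts the two kinds of seminorms in a common form.

\begin{dfn}
Let $K\subset\Omega$ be compact and $V\subset\R^n$ a closed cone. A set
$P\subset\D(\Omega)$ is a \emph{packet carried by} $K\times V$ if there
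are an integer $N\ge0$ and a bounded set $B\subset\D(K)$ such that every
element of $P$ can be written
\[
c\,\phi\,e_\xi\qquad\text{with}\quad
\phi\in B,\quad \xi\in V,\quad |c|\le(1+|\xi|)^N.
\]
If $K\times V\subset\Lambda$, we say that $P$ is a \emph{packet in}
$\Lambda$. We put
\[
p_P(u)=\sup_{g\in P}|\langle u,\bar g\rangle|.
\]
\end{dfn}

The packets with $V=\{0\}$ are the bounded subsets of $\D(\Omega)$, and
they give the seminorms of the first kind. The packet
$\{(1+|\xi|)^N\bar\chi e_\xi\st\xi\in V\}$ gives $\|\cdot\|_{N,V,\chi}$.
Thus \emph{every defining seminorm of $\D'_\Gamma$ is of the form $p_P$,
where $P$ has a carrier disjoint from $\Gamma$.}

For $\eps\ge0$ we thicken $\Gamma$ to
\[
\Gamma^\eps=\underline0\cup\big\{(x;\xi)\in\dotT^*\Omega\st
\operatorname{dist}\big((x;\xi/|\xi|),\Gamma\big)\le\eps\big\},
\]
where the distance is Euclidean, and infinite if $\Gamma$ is empty. These
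cones are closed in $T^*\Omega$ and decrease to
$\Gamma^0=\Gamma\cup\underline0$ as $\eps\to0$. We shall always choose
$\eps$ by the same rule: if nested compact sets have an empty
intersection, then one of them is empty. For instance, a compact set
disjoint from $\Gamma^0$ is disjoint from $\Gamma^\eps$ for some
$\eps>0$.

\section{Testing on plane waves}

\subsection{Equicontinuous subsets}

\begin{lem}\label{test}
Let $H$ be a set of distributions supported in a fixed compact subset of
$\Omega$. Assume that, for some $\eps>0$,
\begin{equation}\label{hyp}
\sup_{h\in H,\ g\in P}|\langle h,g\rangle|<\infty
\qquad\text{for every packet $P$ in $\Gamma^\eps$.}
\end{equation}
Then there is a continuous seminorm $r$ on $\D'_\Gamma$ such that
$|\langle u,h\rangle|\le r(u)$ whenever $u\in\D'_\Gamma$, $h\in H$, and
at least one of $u$, $h$ is smooth.
\end{lem}

\begin{proof}
Take finitely many $\psi_j\in\D(\Omega)$, with supports of diameter less
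than $\eps$, such that $\sum_j\psi_j^2=1$ near the given compact set.
Since $u$ or $h$ is smooth, Parseval's formula gives
\[
\langle u,h\rangle=\sum_j\langle\psi_ju,\psi_jh\rangle
=(2\pi)^{-n}\sum_j\int\widehat{\psi_ju}(\xi)\,
\langle h,\psi_je_\xi\rangle\,d\xi.
\]
Fix $\psi=\psi_j$ and put $m(\xi)=\sup_{h\in H}|\langle h,\psi
e_\xi\rangle|$. As $(1+|\xi|)^{-n-1}$ is integrable, it is enough to
bound
\begin{equation}\label{weighted}
(1+|\xi|)^{n+1}m(\xi)\,|\widehat{\psi u}(\xi)|
\end{equation}
by a continuous seminorm of $u$, uniformly in $\xi$. Consider the closed
cone $W=\{\xi\st\supp\psi\times\{\xi\}\subset\Gamma^\eps\}$.

\emph{Inside $W$.} For each $N$, the functions $(1+|\xi|)^N\psi e_\xi$
with $\xi\in W$ form a packet in $\Gamma^\eps$. Hence $m$ decreases
rapidly on $W$. Each derivative of $\psi e_{-\xi}$ grows polynomially in
$\xi$, so the set
\[
B=\{(1+|\xi|)^{n+1}m(\xi)\,\psi e_{-\xi}\st\xi\in W\}
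\]
is bounded in $\D(\Omega)$. On $W$, the quantity \eqref{weighted} is at
most $\sup_{\phi\in B}|\langle u,\phi\rangle|$.

\emph{Outside $W$.} Bounded sets of test functions are packets in
$\Gamma^\eps$. The seminorm $\sup_{h\in H}|\langle h,\cdot\rangle|$ is
therefore bounded on the bounded sets of the metrizable space
$\D(\supp\psi)$, hence continuous on it. This gives
$m(\xi)\le C(1+|\xi|)^M$ on $\R^n$, for some $C$ and $M$. Let $V$ be the
closure of $\{0\}\cup(\R^n\setminus W)$. If $(x;\xi)\in\Gamma$ and
$x\in\supp\psi$, then $\xi$ is interior to $W$, because $\supp\psi$ has
diameter less than $\eps$. So $\supp\psi\times V$ is disjoint from
$\Gamma$. On $V$, the quantity \eqref{weighted} is at most
$C\|u\|_{M+n+1,V,\psi}$.
\end{proof}

The strong topology of $\D'$ enters through the set $B$, which is
infinite in general. This is the step that fails for the topology of
Alesker's example.

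\subsection{Non-stationary phase}

From now on $\Omega_1\subset\R^{d_1}$ and $\Omega_2\subset\R^{d_2}$ are
open. A \emph{compact family of maps} $(f_a)_{a\in A}$ from $\Omega_1$ to
$\Omega_2$ is given by $f_a=f(\cdot,a)$, where $f:\Omega_1\times
U\to\Omega_2$ is smooth, $U$ is open in a Euclidean space, and
$A\subset U$ is compact. A single map is the case where $A$ is a point.

\begin{lem}\label{phase}
Let $(f_a)_{a\in A}$ be such a family. Let $P\subset\D(\Omega_1)$ and
$Q\subset\D(\Omega_2)$ be packets carried by $K\times V$ and $L\times W$.
Assume that no $(x,a,\eta)\in K\times A\times W$ satisfies
\begin{equation}\label{critical}
|\eta|=1,\qquad f_a(x)\in L,\qquad \eta\circ df_a(x)\in V.
\end{equation}
Then the integrals $\int\bar g\,(h\circ f_a)\,dx$ are bounded uniformly
in $g\in P$, $h\in Q$ and $a\in A$.
\end{lem}

\begin{proof}
Write $g=c\phi e_\xi$ and $h=c'\psi e_\eta$, and put
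$\lambda=|\xi|+|\eta|$. The integral is $\bar cc'\int e^{i\Phi}b\,dx$,
where
\[
\Phi(x)=\eta\cdot f_a(x)-\xi\cdot x,\qquad b=\bar\phi\,(\psi\circ f_a).
\]
The amplitude $b$ stays in a bounded subset of $\D(K)$, and
$|cc'|\le(1+\lambda)^N$ for a fixed $N$. We may thus assume
$\lambda\ge1$.

The compact set $E=\{(x,a)\in K\times A\st f_a(x)\in L\}$ contains
$\supp b\times\{a\}$. By assumption, the gradient
$\nabla\Phi=\eta\circ df_a(x)-\xi$ does not vanish for $(x,a)\in E$ and
$(\xi,\eta)\in(V\times W)\setminus\{0\}$. Compactness and homogeneity give
$|\nabla\Phi|\ge\delta\lambda$ there, with a fixed $\delta>0$. All
derivatives of $\Phi$ are $O(\lambda)$ on $K$. So the vector field
$X=\nabla\Phi/|\nabla\Phi|^2$ is smooth near $\supp b$, and $X$ and each
of its derivatives are uniformly $O(\lambda^{-1})$ on $\supp b$. From
$X\cdot\nabla e^{i\Phi}=ie^{i\Phi}$ we get
\[
\int e^{i\Phi}b\,dx=i\int e^{i\Phi}\operatorname{div}(bX)\,dx.
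\]
Applying this identity $N$ times shows that $\int e^{i\Phi}b\,dx$ is
uniformly $O(\lambda^{-N})$.
\end{proof}

For the identity map, the lemma says that $p_P$ is bounded on $Q$
whenever the carriers of $P$ and $Q$ have no unit covector in common.

\section{Tensor product of distributions}

Let $\Gamma_1\subset\dotT^*\Omega_1$ and $\Gamma_2\subset\dotT^*\Omega_2$
be closed cones, and consider the closed cone
\[
\Gamma_\otimes=(\Gamma_1^0\times\Gamma_2^0)\setminus\underline0
=(\Gamma_1\times\Gamma_2)\cup(\underline0\times\Gamma_2)
\cup(\Gamma_1\times\underline0)
\]
of $\dotT^*(\Omega_1\times\Omega_2)$. Fix a defining seminorm $p_P$ of
$\D'_{\Gamma_\otimes}$, where $P$ has a carrier $K\times V$ disjoint from
$\Gamma_\otimes$. We first estimate $p_P(u\otimes v)$ when both factors
run over packets.

\begin{lem}\label{twopackets}
There is an $\eps>0$ such that
$\sup_{g_1\in P_1,\,g_2\in P_2}p_P(g_1\otimes g_2)<\infty$ for all packets
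$P_1$ in $\Gamma_1^\eps$ and $P_2$ in $\Gamma_2^\eps$.
\end{lem}

\begin{proof}
The unit covectors of $K\times V$ form a compact set disjoint from
$\Gamma_1^0\times\Gamma_2^0$, hence from
$\Gamma_1^\eps\times\Gamma_2^\eps$ for some $\eps>0$. The functions
$g_1\otimes g_2$ form a packet carried by the product of the carriers of
$P_1$ and $P_2$. Apply Lemma~\ref{phase} to the identity map.
\end{proof}

We now replace the two packets by distributions, one at a time. Let
$\mathcal B\subset\D'_{\Gamma_2}$ be bounded.

\emph{Step 1.} Fix a packet $P_1$ in $\Gamma_1^\eps$. Let $H_2$ be the
set of test functions $y\mapsto\langle g_1,\bar g(\cdot,y)\rangle$, where
$g_1\in P_1$ and $g\in P$. They are supported in the projection of $K$ to
$\Omega_2$, and every distribution $v$ satisfies
\[
\sup_{h\in H_2}|\langle v,h\rangle|=\sup_{g_1\in P_1}p_P(g_1\otimes v).
\]
By Lemma~\ref{twopackets}, $H_2$ satisfies \eqref{hyp} for $\Gamma_2$. By
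Lemma~\ref{test}, the expression above is a continuous seminorm on
$\D'_{\Gamma_2}$. It is therefore bounded on $\mathcal B$:
\begin{equation}\label{half}
\sup_{v\in\mathcal B,\ g_1\in P_1}p_P(g_1\otimes v)<\infty.
\end{equation}

\emph{Step 2.} Let $H_1$ be the set of test functions $x\mapsto\langle
v,\bar g(x,\cdot)\rangle$, where $v\in\mathcal B$ and $g\in P$. They are
supported in the projection of $K$ to $\Omega_1$. Since $P_1$ was
arbitrary, \eqref{half} is exactly condition \eqref{hyp} for $H_1$ and
$\Gamma_1$. Lemma~\ref{test} gives a continuous seminorm $r$ on
$\D'_{\Gamma_1}$ such that
\[
\sup_{v\in\mathcal B}p_P(u\otimes v)\le r(u)
\qquad(u\in\D'_{\Gamma_1}).
\]

With $\mathcal B=\{v\}$, this shows that $u\otimes v$ belongs to
$\D'_{\Gamma_\otimes}$. With a general $\mathcal B$, it is one half of
hypocontinuity, and exchanging the factors gives the other half. We have
obtained \cite[Theorem~4.6]{BDH}:

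\begin{thm}\label{tensor}
For all closed cones $\Gamma_1\subset\dotT^*\Omega_1$ and
$\Gamma_2\subset\dotT^*\Omega_2$, the tensor product is a hypocontinuous
map $\D'_{\Gamma_1}\times\D'_{\Gamma_2}\to\D'_{\Gamma_\otimes}$ for the
normal topologies.
\end{thm}

\section{The pull-back}

The following statement contains Proposition~5.1 of~\cite{BDH} and its
version with parameters, Theorem~5.9.

\begin{thm}\label{pull}
Let $(f_a)_{a\in A}$ be a compact family of maps from $\Omega_1$ to
$\Omega_2$, and let $\Gamma\subset\dotT^*\Omega_2$ be a closed cone.
Assume that
\[
\Theta=\bigcup_{a\in A}f_a^*\Gamma
=\{(x;\eta\circ df_a(x))\st a\in A,\ (f_a(x);\eta)\in\Gamma\}
\]
is disjoint from the zero section. Then each map $u\mapsto u\circ f_a$
extends uniquely from $C^\infty(\Omega_2)$ to a continuous linear map
$f_a^*:\D'_\Gamma\to\D'_\Theta$, and the family $(f_a^*)_{a\in A}$ is
equicontinuous for the normal topologies.
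\end{thm}

\begin{proof}
The cone $\Theta$ is closed (Section~\ref{closed}). Fix a defining
seminorm $p_P$ of $\D'_\Theta$, where $P$ has a carrier $K\times V$
disjoint from $\Theta$.

\emph{Step 1: smooth functions.} The compact set
\[
S=\{(f_a(x);\eta)\st x\in K,\ a\in A,\ |\eta|=1,\
\eta\circ df_a(x)\in V\}
\]
is disjoint from $\Gamma^0$, hence from some $\Gamma^\eps$ with $\eps>0$.
If a packet $Q$ is carried by $L\times W\subset\Gamma^\eps$, a solution
of \eqref{critical} would give a point of $S\cap\Gamma^\eps$. So
Lemma~\ref{phase} applies to $P$ and $Q$. In other words, the measures
\[
\phi\longmapsto\int\bar g\,(\phi\circ f_a)\,dx\qquad(g\in P,\ a\in A)
\]
satisfy \eqref{hyp}. They are supported in the compact set
$f(K\times A)$. By Lemma~\ref{test}, there is a continuous seminorm $r$
on $\D'_\Gamma$ such that
\begin{equation}\label{pullest}
|\langle u\circ f_a,\bar g\rangle|\le r(u)
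\qquad(u\in C^\infty(\Omega_2),\ g\in P,\ a\in A).
\end{equation}

\emph{Step 2: extension.} Every $u\in\D'_\Gamma$ is the limit of a
sequence of smooth functions $u_k$ (Lemma~\ref{density}). By
\eqref{pullest} for the seminorms of the first kind, $u_k\circ f_a$ is a
Cauchy sequence in $\D'(\Omega_1)$, and its limit $f_a^*u$ does not
depend on the choice of $(u_k)$. Passing to the limit in \eqref{pullest},
for fixed $g$ and $a$, we find
\[
\sup_{a\in A}p_P(f_a^*u)\le r(u).
\]
This proves that $f_a^*u\in\D'_\Theta$ and that the family is
equicontinuous. Uniqueness follows from density.
\end{proof}

H\"ormander's pull-back is a sequentially continuous extension of
composition, so it coincides with $f_a^*$.

\section{Product and push-forward of distributions}

As in \cite{H,BDH}, the product of two distributions on $\Omega$ is
$uv=\Delta^*(u\otimes v)$, where $\Delta(x)=(x,x)$. The next two
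statements are Theorem~6.1 and Corollary~6.2 of~\cite{BDH}.

\begin{thm}\label{product}
Let $\Gamma_1,\Gamma_2\subset\dotT^*\Omega$ be closed cones such that
$(x;\xi)\in\Gamma_1$ implies $(x;-\xi)\notin\Gamma_2$, and let
\[
\Gamma=\Gamma_1\cup\Gamma_2\cup
\{(x;\xi+\eta)\st(x;\xi)\in\Gamma_1,\ (x;\eta)\in\Gamma_2\}.
\]
Then the product is a hypocontinuous map
$\D'_{\Gamma_1}\times\D'_{\Gamma_2}\to\D'_\Gamma$.
\end{thm}

\begin{proof}
Since $(\xi,\eta)\circ d\Delta=\xi+\eta$, we have
$\Delta^*\Gamma_\otimes=\Gamma$, and this set avoids the zero section.
Compose the maps of Theorems~\ref{tensor} and~\ref{pull}.
\end{proof}

\begin{cor}
For every closed cone $\Gamma\subset\dotT^*\Omega$, multiplication is a
hypocontinuous map $C^\infty(\Omega)\times\D'_\Gamma\to\D'_\Gamma$.
\end{cor}

\begin{proof}
Integration by parts shows that the inclusion
$C^\infty(\Omega)\to\D'_\emptyset$ is continuous. Apply the theorem with
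$\Gamma_1=\emptyset$. By density, the product obtained is the usual one.
\end{proof}

\subsection{The push-forward}

For a closed set $C\subset\Omega_1$, let $\D'_\Gamma(C)$ be the subspace
of $\D'_\Gamma$ formed by the distributions supported in $C$. If a smooth
map $f:\Omega_1\to\Omega_2$ is proper on $C$, the push-forward of such a
distribution is given by
$\langle f_*u,\phi\rangle=\langle u,\rho\,(\phi\circ f)\rangle$. Here
$\rho$ is any test function equal to $1$ near the compact set
$C\cap f^{-1}(\supp\phi)$.

\begin{thm}\label{push}
Let $(f_a)_{a\in A}$ be a compact family of maps from $\Omega_1$ to
$\Omega_2$, let $\Gamma\subset\dotT^*\Omega_1$ be a closed cone, and let
$C\subset\Omega_1$ be a closed set such that $f:C\times A\to\Omega_2$ is
proper. Put
\[
\Xi=\{(f_a(x);\eta)\st x\in C,\ a\in A,\ \eta\ne0,\
(x;\eta\circ df_a(x))\in\Gamma\cup\underline0\}.
\]
Then $(f_{a*})_{a\in A}$ is an equicontinuous family of maps from
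$\D'_\Gamma(C)$ to $\D'_\Xi$, for the normal topologies.
\end{thm}

This contains Theorems~6.3 and~6.4 of~\cite{BDH}, where $\Gamma$ is also
assumed to lie over $C$. There the zero section is taken over $\supp u$.
We take it over $C$, so that the target space does not depend on $u$.

\begin{proof}
The cone $\Xi$ is closed (Section~\ref{closed}). Fix a defining seminorm
$p_Q$ of $\D'_\Xi$, where $Q$ has a carrier $L\times W$ disjoint from
$\Xi$. By properness, the set $K$ of those $x\in C$ for which
$f_a(x)\in L$ for some $a\in A$ is compact. For small $\eps\ge0$, let
$S_\eps$ be the compact set of all $(x,a,\eta)\in K_\eps\times A\times W$
such that
\[
|\eta|=1,\qquad f_a(x)\in L,\qquad(x;\eta\circ df_a(x))\in\Gamma^\eps.
\]
These sets decrease to $S_0$, which is empty because $L\times W$ is
disjoint from $\Xi$. Fix $\eps>0$ with $K_\eps\subset\Omega_1$ and
$S_\eps=\emptyset$, and take $\rho\in\D(K_\eps)$ equal to $1$ near $K$.

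If a packet $P$ is carried by $K'\times V\subset\Gamma^\eps$, then
$\rho P$ is a packet carried by $(K'\cap K_\eps)\times V$. As $S_\eps$ is
empty, Lemma~\ref{phase} applies to $\rho P$ and $Q$. After complex
conjugation, it says that the test functions $\rho\,(\bar h\circ f_a)$,
with $h\in Q$ and $a\in A$, satisfy \eqref{hyp}. Lemma~\ref{test} then
gives a continuous seminorm $r$ on $\D'_\Gamma$ such that, for
$u\in\D'_\Gamma(C)$,
\[
\sup_{a\in A}p_Q(f_{a*}u)
=\sup_{a\in A,\ h\in Q}|\langle u,\rho\,(\bar h\circ f_a)\rangle|
\le r(u).\qedhere
\]
\end{proof}

\paragraph{Convolution product.}
With $\Sigma(x,y)=x+y$, we have $u*v=\Sigma_*(u\otimes v)$.

\begin{thm}\label{convolution}
Let $\Gamma_1,\Gamma_2\subset\dotT^*\R^n$ be closed cones, and let
$X_1,X_2\subset\R^n$ be closed sets such that $\Sigma$ is proper on
$X_1\times X_2$. Put
\[
\Gamma=\{(x+y;\eta)\st x\in X_1,\ y\in X_2,\
(x;\eta)\in\Gamma_1,\ (y;\eta)\in\Gamma_2\}.
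\]
Then convolution is a hypocontinuous map
$\D'_{\Gamma_1}(X_1)\times\D'_{\Gamma_2}(X_2)\to\D'_\Gamma(X_1+X_2)$.
\end{thm}

\begin{proof}
If $\eta\ne0$, both components of $\eta\circ d\Sigma=(\eta,\eta)$ are
nonzero. So $\Gamma$ is the cone $\Xi$ attached to $\Sigma$,
$\Gamma_\otimes$ and $C=X_1\times X_2$. Compose the maps of
Theorems~\ref{tensor} and~\ref{push}.
\end{proof}

Enlarging the target cone only removes defining seminorms. We may thus
drop the conditions $x\in X_1$ and $y\in X_2$, which gives
\cite[Theorem~6.5]{BDH}.

\section{Appendix: Technical results}

Both facts below are classical, compare \cite[Section~8.2]{H}. We prove
them to keep the paper self-contained.

\subsection{Density of smooth functions}

\begin{lem}\label{density}
Every $u\in\D'_\Gamma$ is the limit, in the normal topology, of a
sequence of smooth functions.
\end{lem}

\begin{proof}
Let $\mu_k\ge0$ be smooth, of integral $1$, and supported in
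$\{|a|\le1/k\}$. Let $\theta_k\in\D(\Omega)$ be equal to $1$ near any
given compact set for large $k$. Let $u_k$ be the restriction of
$\mu_k*(\theta_ku)$ to $\Omega$.

Consider a packet $P$ with a carrier $K\times V$ disjoint from $\Gamma$.
Choose $\eps>0$ so small that $K_\eps\subset\Omega$ and no unit covector
of $K_\eps\times V$ lies in $\Gamma^\eps$. For $g=c\phi e_\xi\in P$ and
$0<|a|\le\eps$, we have
\[
\frac{g(\cdot+a)-g}{|a|}=c\,(1+|\xi|)\,
\frac{e^{i\xi\cdot a}\phi(\cdot+a)-\phi}{|a|\,(1+|\xi|)}\,e_\xi.
\]
By the mean value theorem, the fraction on the right stays in a bounded
subset of $\D(K_\eps)$. These difference quotients therefore form a
packet $P'$ carried by $K_\eps\times V$. By Lemma~\ref{phase} for the
identity map, their complex conjugates satisfy \eqref{hyp}, and
Lemma~\ref{test} gives $p_{P'}(u)<\infty$. For large $k$ and all
$g\in P$,
\[
|\langle u_k-u,\bar g\rangle|
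=\Big|\int\mu_k(a)\,\langle u,\bar g(\cdot+a)-\bar g\rangle\,da\Big|
\le\frac{p_{P'}(u)}{k}.
\]
Hence $p_P(u_k-u)\to0$.
\end{proof}

\subsection{Closedness of the target cones}\label{closed}

Suppose that points $(x_k;\eta_k\circ df_{a_k}(x_k))$ of $\Theta$, with
$(f_{a_k}(x_k);\eta_k)\in\Gamma$, converge to
$(x;\xi)\in\dotT^*\Omega_1$. Along a subsequence, $a_k\to a$ and
$\eta_k/|\eta_k|\to\omega$. Then $(f_a(x);\omega)\in\Gamma$, so
$\omega\circ df_a(x)\ne0$ by the hypothesis of Theorem~\ref{pull}. It
follows that $\xi$ is a positive multiple of $\omega\circ df_a(x)$, and
$(x;\xi)\in\Theta$.

Suppose that points $(f_{a_k}(x_k);\eta_k)$ of $\Xi$, written as in its
definition, converge to $(y;\eta)\in\dotT^*\Omega_2$. By properness, a
subsequence of $(x_k,a_k)$ converges to some $(x,a)\in C\times A$. Then
$y=f_a(x)$, and $(x;\eta\circ df_a(x))$ belongs to the closed set
$\Gamma\cup\underline0$. Thus $(y;\eta)\in\Xi$.

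\end{document}
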